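\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BC}{\mathrm{BC}}
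\newcommand{\Pd}{\mathrm{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of a divisibility of periods]{A short proof of the divisibility of periods for the real quadratic base change of $\mathrm{GL}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ricoul's $p$-adic divisibility between the periods of a self-dual cuspidal representation of $\GL_3(\Q)$ and a middle-degree period of its base change to a real quadratic field. The proof rests on one identity between two Poincar\'e pairings and a unitary period, in which the local factors at infinity and at the level cancel without being computed. No adjoint $L$-value formula and no relative congruence module is needed. The argument also removes the exceptional set of primes and the class number hypothesis from the original statement.
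\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bloch--Kato conjecture suggests that the periods of an automorphic representation determine those of its functorial lifts, up to explicit $p$-adic factors. For the quadratic base change of modular forms, a relation of this kind was proved by Tilouine and Urban \cite{TU22}, following Hida \cite{Hi99}. Ricoul \cite{Ri26} has formulated an analogue for the real quadratic base change of $\GL_3$, and his main theorem is one of the two divisibilities it predicts. We give here a more direct proof of that theorem.

\subsection{Main result}
Let $E$ be a real quadratic field, with discriminant $D$ and quadratic character $\chi$. Let $\pi$ be a self-dual cuspidal automorphic representation of $\GL_3(\A)$, cohomological for the highest weight $\mu=(m,0,-m)$. We assume that the prime factors of its conductor $N$ split in $E$. Then $\pi\not\simeq\pi\otimes\chi$, so the base change $\Pi=\BC(\pi)$ is cuspidal \cite{AC89}. Let $\OO$ be the ring of integers of a large enough $p$-adic field.

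The following objects are defined in Section~\ref{s:periods}. The representation $\pi$ has two periods $\Om_2(\pi),\Om_3(\pi)$, and $\Pi$ has two middle-degree periods $\Om_5(\Pi,\e,\pm)$. There are three congruence numbers of $\pi$: the number $\eta_\pi$ on the local Hecke algebra $\TT_\Q$, the number $\eta_\pi(H^3)$ on the cohomology $H^3$ of $\GL_3(\Q)$, and the number $\eta_\pi(H^5_\TT)[+]$ on the base change part of the cohomology of $\GL_3(E)$. Assumption $(H=\TT_\Q)$ says that $H^3$ is free over $\TT_\Q$.

\begin{mainthm}[\S\ref{ss:final}]\label{thmA}
Suppose that $p\nmid 6ND$, that $\mu$ is $p$-small, and that the Galois representation of $\Pi$ is residually absolutely irreducible. Then $\nu_\pi:=\eta_\pi\cdot\eta_\pi(H^5_\TT)[+]^{-1}$ lies in $\OO$, and
\[
\eta_\pi(H^3)\cdot\Om_2(\pi)\cdot\Om_3(\pi)\ \mid\ \eta_\pi(H^5_\TT)[+]\cdot\Om_5(\Pi,\e,-).
\]
In particular, under assumption $(H=\TT_\Q)$,
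\[
\nu_\pi\cdot\Om_2(\pi)\cdot\Om_3(\pi)\ \mid\ \Om_5(\Pi,\e,-).
\]
\end{mainthm}

The last assertion is the main theorem of \cite{Ri26}, with two conventions that are explained in \S\ref{ss:comments}. There it is also assumed that $p$ does not divide a ray class number $h_E(\mathfrak n)$, and that $p$ avoids the set $S_u$ of divisors of an uncomputed local constant $u$. We need neither assumption.

\subsection{The method, and earlier work}
The only earlier proof we know is that of \cite{Ri26}. It combines three theorems relating congruence numbers to $L$-values: one for the adjoint of $\pi$, due to Balasubramanyam--Raghuram \cite{BR17} and Chen \cite{Che22}, one for the adjoint of $\Pi$, and one for the twisted adjoint of $\pi$. Each requires the evaluation of archimedean integrals on explicit cohomology generators, and of ramified integrals on essential vectors. The three are then joined by means of relative congruence modules.

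However, Theorem~\ref{thmA} contains no $L$-value, and all these integrals sit at places that split in $E$. At such a place the three local factors are $c_v$, $\pm c_v^2$ and $\pm c_v$ for a single number $c_v$, which therefore cancels. Let $\delta_2,\delta_3$ and $\delta^\pm$ be the Whittaker-normalized cohomology classes of $\pi$ and $\Pi$. Let $[\cdot,\cdot]$ denote the Poincar\'e pairings, and let $\Pd$ be integration over a suitable unitary cycle. What remains after the cancellation is the following identity.

\begin{mainthm}[\S\ref{ss:identity}]\label{thmB}
Under the hypotheses of Theorem~\ref{thmA}, one has, up to a unit of $\OO$,
\[
[\delta^+,\delta^-]\ \sim\ \Pd(\delta^+)\cdot[\delta_2,\delta_3].
\]
\end{mainthm}

Theorem~\ref{thmA} follows by applying the $\Pi$-component of $\Pd$ to one integral class.

The idea of an integral linear form supported on base changes is due to Hida \cite{Hi99} and Tilouine--Urban \cite{TU22}. The middle-degree periods, and the use of the unitary cycle to study them, are Ricoul's. Our global analytic inputs are the same as his: the factorizations of the Petersson product \cite{JS81} and of the unitary period \cite{J01,FLO12}. The one local factor that we evaluate is the unitary one at non-split primes (Proposition~\ref{p:local}), in order to eliminate $u$. As in Lapid--Offen \cite{LO07}, Offen's identity \cite{Of07} turns it into one of Hironaka's spherical functions \cite{Hir99}. A symmetry argument in the manner of Casselman--Shalika \cite{CS80} then gives its value.

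\subsection{Comments}\label{ss:comments}
Three points in the statement of \cite{Ri26} need care.

\emph{The constant $u$.} The inverse of $u$ is defined in \cite[Proposition 4.2]{Ri26} as a product of local unitary periods of spherical vectors. By Proposition~\ref{p:local}, the factors at the primes dividing $D$ are zero. We therefore translate the cycle at these primes. The local factors then become units, and the theorem holds with $S_u=\varnothing$, as Ricoul expected.

\emph{The sign in $\nu_\pi$.} Let $M$ be the localized degree-$5$ cohomology of $\GL_3(E)$. As in \cite[Theorem 4.4]{Ri26}, our sign $[+]$ refers to the action of the involution $\e$ on the dual $M^*$. In \cite[Theorem 4.6]{Ri26} the module is printed as $M$. Poincar\'e duality identifies $M$ with $M^*$, but it exchanges the labels of the two eigenspaces. The deduction given there divides $\eta_\Pi(M)[+]=\eta_\Pi(M^*)[+]$ by the relative congruence number $\eta_\Pi^\#(M^*)[+]$, and the quotient is exactly our $\eta_\pi(H^5_\TT)[+]$. Neither that argument nor ours treats the opposite label.

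\emph{Small weights.} The hypothesis that $\mu$ is $p$-small is made in \cite[\S2.2.3]{Ri26} so that the coefficient lattice is self-dual, and we take self-duality as its definition. This holds for $p>2m+1$ \cite[\S1]{PT02}. The weaker bound $p>m$ printed in \cite{Ri26} does not always ensure it: for $m=2$ and $p=5$, in the notation used there, the primitive vector $(XA-4YB+ZC)XC$ pairs into $5\OO$ with the whole lattice. Neither proof covers a lattice that is not self-dual.

\subsection{Outline}
Section~\ref{s:periods} defines the periods and the congruence numbers. Theorem~\ref{thmB} is proved in Section~\ref{s:identity}, and Theorem~\ref{thmA} in Section~\ref{s:div}.

\subsection{Notation and conventions}\label{ss:notation}
The hypotheses of Theorem~\ref{thmA} are in force throughout. We fix $\overline\Q_p\simeq\C$, and write $z\mid z'$ for $z'\in\OO z$ and $z\sim z'$ for $z'\in\OO^\times z$. The letter $v$ denotes a place of $\Q$ and $q$ a prime; $E_v=E\otimes\Q_v$.

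Let $G=\GL_3$ and $G_E=\Res_{E/\Q}G$. Let $\sigma$ be the conjugation of $E$, and put $\iota(g)={}^tg^{-1}$ and $\e=\iota\sigma$. The fixed group of $\e$ in $G_E$ is the unitary group $U$. We write $N_n\subset\GL_n$ for the upper unipotent group, $w=\mathrm{antidiag}(1,1,1)$ and $\tau=\diag(1,-1,1)$. Whittaker models are taken for the standard character $\psi$ of $\Q\bs\A$, and for $\psi_E=\psi\circ\mathrm{Tr}_{E/\Q}$.

We give $\Q_v$ and $E_v$ their self-dual measures, $N_n$ the product measure, and $\GL_n$ the measure $|\det g|^{-n}\prod dg_{ij}$. Hermitian matrices carry the measure $|\det x|^{-3}\prod_{i\le j}dx_{ij}$, and $U(\Q_v)$ inherits a measure as a fibre of $g\mapsto g\,{}^t\sigma(g)$. At a split place, $U(\Q_v)=\{(g,\iota g)\}$ has the measure of $G(\Q_v)$. At an inert prime, $\vol U(\Z_q)=q^{-9}\#U(\FF_q)$. The volume of an open pro-$q$ subgroup of $U(\Q_q)$ is always a power of $q^{1/2}$.

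Let $S$ be a sufficiently large finite set of places, containing $\infty$ and the divisors of $2ND$. On adelic groups we use the above measures at $v\in S$, and give volume $1$ to the integral points elsewhere. Finally $[G]=G(\Q)\bs G(\A)^1$, $[G_E]=G(E)\bs G(\A_E)^1$ and $[U]=U(\Q)\bs U(\A)$. The measure on the kernel of $|\det|$ is the one determined by $dt/t$ on $\R_{>0}$.

\section{Cohomology and automorphic periods}\label{s:periods}

\subsection{Adelic varieties and sheaves}
Let $K_\Q=K_1(N)$ be the mirahoric subgroup of $G(\widehat\Z)$: its matrices have last row $(0,0,1)$ modulo $N$. We order the two places of $E$ above each split place. The mixed mirahoric subgroup $K_E$ has component $K_{\Q,q}\times\iota(K_{\Q,q})$ at a split prime and $G(\OO_{E_q})$ at the other primes. Define $a\in G_E(\A_f)$ by
\[
a_q=\diag(\sqrt D,1,1/\sqrt D)\quad\text{if }q\mid D,\qquad a_q=1\quad\text{otherwise.}
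\]
Put $K_{U,q}=U(\Q_q)\cap K_{E,q}$ for $q\nmid D$. For $q\mid D$, let $K_{U,q}$ be any open pro-$q$ subgroup of $U(\Q_q)\cap a_qK_{E,q}a_q^{-1}$.

Let $Y_\Q$, $Y_U$, $Y_E$ be the adelic varieties of $G$, $U$, $G_E$ with these levels, where each real factor $\GL_3(\R)$ is divided by $K_3=\R_{>0}\SO(3)$. They are oriented orbifolds, of dimensions $5$, $5$ and $10$. Their isotropy groups are finite subgroups of $\mathrm{PGL}_3(E)$, of order prime to $p$. Indeed, if $g$ has order $p$ in $\mathrm{PGL}_3(E)$, then $g^3/\det g$ has order $p$ in $\GL_3(E)$, which is impossible since $[E(\zeta_p):E]=p-1>3$. Integration and Poincar\'e duality are therefore available over $\OO$.

Let $L=L_\mu(\OO)$ be the $G(\OO)$-stable lattice of highest weight $\mu$ used in \cite{Ri26}. We need only two of its properties. It has an invariant symmetric form $b$, which is perfect because $\mu$ is $p$-small. It also has an isometric involution $x\mapsto x^\iota$ with $(gx)^\iota=\iota(g)x^\iota$. The modules $L$ and $L\otimes L$ define sheaves on $Y_\Q$ and $Y_E$. Cup product and the forms $b$ and $b\otimes b$ give the pairings $[\cdot,\cdot]$. The involution $\e$ acts on the cohomology of $Y_E$, the action on coefficients being $x\otimes y\mapsto y^\iota\otimes x^\iota$.

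\subsection{Hecke modules and congruence numbers}\label{ss:hecke}
We use the spherical Hecke operators away from $pN$. Let $\m_\pi$ and $\m_\Pi$ be the maximal ideals attached to $\pi$ and $\Pi$, and put
\[
H^3=H^3(Y_\Q,L)_{\m_\pi}/\text{torsion},\qquad M=H^5(Y_E,L\otimes L)_{\m_\Pi}/\text{torsion}.
\]
The cohomology of the Borel--Serre boundary vanishes after localization at a maximal ideal whose Galois representation is absolutely irreducible \cite[Theorem 4.2]{NT16}.\footnote{The Galois representations required there are provided by \cite{Sch15}. The theorem is stated at neat level, for the quotient by $\R^\times$ and a full maximal compact subgroup. A quadratic twist and the Hochschild--Serre and Leray spectral sequences give the form used here and in \cite{Ri26}.} The localized groups thus coincide with their compactly supported versions, and come from the discrete spectrum. They are cuspidal, because the residual spectrum of $\GL_3$ consists of characters \cite{MW89}, whose Galois representations are reducible.

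Let $e_\pi$ and $e_\Pi$ be the Hecke projectors on the $\pi$-part and the $\Pi$-part, defined after inverting $p$. The adjoint of a Hecke operator $T$ for $[\cdot,\cdot]$ is $\iota(T)$. Since $\pi$ and $\Pi$ are self-dual, these projectors are self-adjoint and $\iota$ fixes $\m_\Pi$. Hence $[\cdot,\cdot]$ is a perfect pairing on $M$. It is alternating, because the degree is odd.

Let $\mathcal A$ be the finite set of representations $\pi'$ occurring in $H^3$. These are the cuspidal representations of weight $\mu$, with a $K_\Q$-fixed vector, whose Galois representation $\rho_{\pi'}$ \cite{HLTT16} has reduction $\bar\rho_\pi$. The algebra $\TT_\Q$ is the image of the Hecke algebra in $\prod_{\pi'\in\mathcal A}\OO$. Put $M^*=\Hom_\OO(M,\OO)$ and
\[
H^5_\TT=\{\ell\in M^*:\ \ell\text{ vanishes on the $\Pi'$-part of $M$ for every }\Pi'\notin\BC(\mathcal A)\}.
\]
The Hecke operators and $\e$ act on $H^5_\TT$ by transposition.

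Given a lattice $X$ and a projector $e$ of rank one on $X[1/p]$, let $\eta(X,e)$ generate the ideal $\{z\in\OO: z\,eX\subset X\}$. This is the Fitting ideal of the cyclic module $eX/(eX\cap X)$. The three congruence numbers are
\[
\eta_\pi=\eta(\TT_\Q,e_\pi),\qquad \eta_\pi(H^3)=\eta(H^3,e_\pi),\qquad
\eta_\pi(H^5_\TT)[+]=\eta\big(H^5_\TT,\tfrac{1+\e}{2}\,e_\Pi\big).
\]

\subsection{Eichler--Shimura classes and periods}
Since $\pi_v$ is self-dual, the formula $W^\iota(g)=W(\tau w\,\iota(g))$ defines an involution of the Whittaker model $\W(\pi_v)$, which intertwines $g$ with $\iota(g)$. Let $W_q\in\W(\pi_q)$ be the essential vector, that is, the $K_{\Q,q}$-fixed vector with $W_q(1)=1$. If $q$ splits, put $\bW_q=W_q\otimes W_q^\iota\in\W(\Pi_q)$. Otherwise let $\bW_q$ be the spherical vector with $\bW_q(a_q^{-1})=1$. Up to sign, $\bigotimes_q\bW_q$ is the mixed essential vector of \cite{Ri26}. It spans $\Pi_f^{K_E}$.

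Let $\mathfrak p=\mathfrak{gl}_3(\R)/\mathrm{Lie}\,K_3$. The space
\[
H^i(\mathfrak{gl}_3,K_3;\W(\pi_\infty)\otimes L_\C)=\big(\textstyle\bigwedge^i\mathfrak p^*\otimes\W(\pi_\infty)\otimes L_\C\big)^{K_3}
\]
is a line for $i=2,3$ and is zero otherwise \cite[Lemme 3.14]{Cl90}. Choose any generators $\X_2,\X_3$, and define cuspidal cohomology classes by
\[
\delta_i=\X_i\otimes\bigotimes_qW_q\quad(i=2,3),\qquad
\delta=\X_2\otimes\X_3\otimes\bigotimes_q\bW_q,\qquad \delta^\pm=\delta\pm\e\delta .
\]

The involution $\iota$, acting on all three tensor factors, preserves the line $\C\X_i$. Hence $\X_i^\iota=\pm\X_i$. If $\phi\in\Pi$ has Whittaker function $W$, then $\phi\circ\e$ has Whittaker function $g\mapsto W(\tau w\,\e(g))$. At a split place this operation is $W\otimes W'\mapsto W'^\iota\otimes W^\iota$. At a non-split prime it is an involution preserving the spherical line. Therefore
\begin{equation}\label{e:eps}
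\e\delta=\pm\,\X_3\otimes\X_2\otimes\bigotimes_q\bW_q ,
\end{equation}
and $\delta^+,\delta^-$ form a basis of $e_\Pi M_\C$ by the K\"unneth formula. The periods are defined by
\[
\delta_i=\Om_i(\pi)\,\xi_i,\qquad \delta^\pm=\Om_5(\Pi,\e,\pm)\,\xi^\pm,
\]
where $\xi_i$ and $\xi^\pm$ are primitive integral classes. In \cite{Ri26}, $\X_2$ and $\X_3$ are Chen's explicit generators. A change of generators multiplies $\Om_2(\pi)\Om_3(\pi)$ and $\Om_5(\Pi,\e,\pm)$ by the same number, so this choice does not affect Theorem~\ref{thmA}.

\section{An identity between pairings and the unitary period}\label{s:identity}

\subsection{The factorization formulas}
We quote the results of this paragraph and the next for the measures of \S\ref{ss:notation}. The references multiply some local measures and local forms by abelian $L$-factors, which changes both sides of each formula in the same way. For local Whittaker functions over $\Q_v$ or $E_v$, put
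\[
\beta_v(W,W')=\int_{N_2\bs\GL_2}W\big(\diag(g,1)\big)\,W'\big(\tau\diag(g,1)\big)\,dg .
\]
This form is symmetric, by the substitution $g\mapsto\diag(1,-1)g$.

\begin{theorem}[Jacquet--Shalika {\cite[\S\S2 and 4]{JS81}}; see {\cite[\S3.1]{Zh14}}]\label{t:JS}
The form $\beta_v$ is a non-zero invariant form on $\W(\pi_v)$. If $\phi,\phi'\in\pi$ have Whittaker functions $\prod W'_v$ and $\prod W''_v$, spherical and equal to $1$ at the identity outside $S$, then
\[
\int_{[G]}\phi\,\phi'=\Res_{s=1}L^S(s,\pi\times\pi)\prod_{v\in S}\beta_v(W'_v,W''_v).
\]
The same holds for $\Pi$ on $[G_E]$. For $q\nmid N$ one has
\[
\beta_q(W_q,W_q)=\vol(K_{\Q,q})\,L(1,\pi_q\times\pi_q),\qquad
\beta_q(\bW_q,\bW_q)\sim\vol(K_{E,q})\,L(1,\Pi_q\times\Pi_q).
\]
\end{theorem}

The last relation is an equality if $q\nmid D$. If $q\mid D$, the substitution $g\mapsto\diag(D,\sqrt D)^{-1}g$ reduces it to the case of an unramified additive character, at the cost of a sign and a power of $q^{1/2}$.

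Feigon, Lapid and Offen attach to $\pi_v$ a $U(\Q_v)$-invariant linear form $\alpha_v$ on $\W(\Pi_v)$. The construction is local: $\alpha_v$ depends only on the isomorphism class of $\pi_v$.

\begin{theorem}[{\cite[Theorems 0.1 and 10.2, Corollary 7.2]{FLO12}}]\label{t:FLO}
A cuspidal representation of $G(\A_E)$ on which $\int_{[U]}$ is non-zero is the base change of a cuspidal representation of $G(\A)$. If $\phi\in\Pi$ has Whittaker function $\prod W'_v$, spherical and equal to $1$ at the identity outside $S$, then
\[
\int_{[U]}\phi=2\,L^S(1,\pi\times\pi\otimes\chi)\prod_{v\in S}\alpha_v(W'_v).
\]
If $v$ splits, then $\alpha_v(W\otimes W')=\beta_v(W,W'^\iota)$.
\end{theorem}

\subsection{Local factors at non-split primes}
Fix a non-split prime $q$. Let $f$ be its residue degree and $n=\ord_qD$, and write $K=G(\OO_{E_q})$ and $a=a_q$. For $t\in(\C^\times)^3$ put
\[
z_1=t_2/t_1,\qquad z_2=t_3/t_2,\qquad z_3=z_1z_2.
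\]
Let $\pi(t)$ be the unramified principal series of $G(\Q_q)$ with Satake parameter $t$. Let $I(t)$ be the representation of $G(E_q)$ obtained by normalized induction from the character $x\mapsto\prod t_i^{\ord\Nm x_{ii}}$ of the lower triangular Borel subgroup $B^-$. When $I(t)$ is irreducible it is the base change of $\pi(t)$. Let $d_1,d_2,d_3$ be the leading principal minors of $g\,{}^t\sigma(g)$, and put
\[
\Theta(g)=\chi(d_1d_2)\,(qz_1)^{\ord d_1}(qz_2)^{\ord d_2}(qt_3)^{-\ord d_3}.
\]
The Jacquet integral and the open period of $\ph\in I(t)$ are
\[
W_\ph(g)=\int_{N_3(E_q)}\ph(ug)\,\psi_E^{-1}(u)\,du,\qquad
J(\ph)=\int_{N_3(E_q)}\ph(u)\,\Theta(u)\,du=\int_K\ph(k)\,\Theta(k)\,dk .
\]
The two expressions for $J$ are the invariant integral over $B^-\bs G(E_q)$. Here $dk$ gives the big cell $B^-(\OO_{E_q})N_3(\OO_{E_q})$ the volume of $N_3(\OO_{E_q})$. The integrals converge for $|z_1|,|z_2|\le q^{-1}$ and are defined elsewhere by analytic continuation. Let $\gamma(z)$ be Tate's gamma factor at $s=0$ of the character $\chi\cdot z^{\ord}$ of $\Q_q^\times$. Thus $\gamma(z)=(1+z)/(1+q^{-1}z^{-1})$ if $q$ is inert, and $\gamma(z)$ is $q^{n/2}z^n$ times a root of unity if $q\mid D$.

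\begin{theorem}[{\cite[Theorem 3]{Of07}, \cite[Theorem 12.4]{FLO12}}]\label{t:Offen}
Let $\ph\in I(t)$ depend holomorphically on $t$. Then $\gamma(z_1)\gamma(z_2)\gamma(z_3)J(\ph)$ is meromorphic in $t$, and holomorphic wherever $I(t)$ is irreducible. At such points the form $\alpha_q$ attached to $\pi(t)$ satisfies
\[
\alpha_q(W_\ph)=\kappa\,\gamma(z_1)\gamma(z_2)\gamma(z_3)\,J(\ph),
\]
where $\kappa$ is a root of unity independent of $t$ and $\ph$.
\end{theorem}

\begin{prop}\label{p:local}
For every non-split prime $q$,
\[
\alpha_q\big(\Pi_q(a_q)\bW_q\big)\sim\vol(K_{U,q})\,L(1,\pi_q\times\pi_q\otimes\chi).
\]
If $q\mid D$, then $\alpha_q(\bW_q)=0$.
\end{prop}

\begin{proof}
Write $\doteq$ for equality up to a constant independent of $t$, which is a root of unity, multiplied by a power of $q^{1/2}$ when $q\mid D$. Let $\ph^\circ\in I(t)$ be the spherical vector with $\ph^\circ(1)=1$, and let $W_t$ be the spherical Whittaker function with $W_t(a^{-1})=1$. The character $u\mapsto\psi_E(a^{-1}ua)$ is unramified. So the Casselman--Shalika formula \cite[Theorem 5.4]{CS80} evaluates $W_{\ph^\circ}(a^{-1})$, and gives
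\[
W_{\ph^\circ}\doteq z_3^n\prod_{i=1}^3\big(1-(z_i/q)^f\big)\cdot W_t.
\]
Put $F(t)=\alpha_q(aW_t)/L(1,\pi(t)\times\pi(t)^\vee\otimes\chi)$. This function is symmetric in $t_1,t_2,t_3$, because $W_t$ and the class of $\pi(t)$ are. By Theorem~\ref{t:Offen},
\[
F\doteq z_3^n\int_K\Theta(ka^{-1})\,dk\ \times
\begin{cases}
\prod_i(1-z_i/q)^{-1}&\text{if }q\mid D,\\[2pt]
(1+q^{-1})^3\prod_i(1+z_i)(1-z_i/q)^{-1}&\text{if $q$ is inert.}
\end{cases}
\]
If $q\mid D$, then $a^{-1}\,{}^t\sigma(a^{-1})=\diag(-1/D,1,-D)$. By the Cauchy--Binet formula, the minors attached to $g=ka^{-1}$ then satisfy
\begin{equation}\label{e:minors}
-Dd_1\equiv\Nm(k_{11}),\qquad -Dd_2\equiv\Nm(k_{11}k_{22}-k_{12}k_{21})\pmod{D\Z_q}.
\end{equation}
In both cases, therefore, $\ord d_1\ge-n$, $\ord d_2\ge -n$ and $\ord d_3=0$. It follows that $F$ is a power series in $z_1,z_2$, bounded on the polydisc $|z_1|,|z_2|\le q^{-1}$.

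We claim that $F$ is constant. Its poles can only lie on the reducibility divisors $(t_i/t_j)^f=q^{-f}$. A permutation carries each component of these to $z_1=\pm q^{-1}$, where boundedness on the polydisc excludes a pole. So $F$ is holomorphic on $(\C^\times)^2$, and its Laurent expansion has no negative exponent. It is invariant under $(z_1,z_2)\mapsto(z_2^{-1},z_1^{-1})$, which exchanges $t_1$ and $t_3$. Hence it has no positive exponent either.

The constant term comes from the $k$ with $\ord d_1=\ord d_2=-n$. If $q\mid D$, then \eqref{e:minors} shows that these $k$ form the big cell. It also shows that $\chi(d_1d_2)=1$ there, since $1+D\Z_q$ consists of norms. Thus $F\doteq1\doteq\vol(K_{U,q})$. If $q$ is inert, these $k$ correspond to the non-degenerate flags of the Hermitian space $\FF_{q^2}^3$. There are $\#U(\FF_q)/(q+1)^3$ such flags, each of measure $q^{-6}$. Thus $F\doteq q^{-9}\#U(\FF_q)=\vol(K_{U,q})$. As $\Pi_q$ is generic, it equals $I(t)$ for the Satake parameter $t$ of $\pi_q$, and the first assertion follows.

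The same argument applies with $\alpha_q(W_t)$ in place of $\alpha_q(aW_t)$. The integrand is then $\Theta(k)$, so the power series is divisible by $z_3^n$. If $q\mid D$, the constant is therefore zero.
\end{proof}

\subsection{The unitary cycle}
The map $Y_U\to Y_E$, $h\mapsto ha$, is proper \cite[Lemma 2.7]{Ash80}. The form $x\otimes y\mapsto b(x,y^\iota)$ on $L\otimes L$ is invariant under $U$ and under $\e$. Pulling back, applying this form and integrating over $Y_U$, we obtain a linear form
\[
\Pd:M\longrightarrow\OO .
\]
On cuspidal classes, $\Pd$ and $[\cdot,\cdot]$ are computed by integrating the corresponding rapidly decreasing differential forms \cite[\S5]{Bo81}.

To pass to adelic integrals, give $K_3$ the product of $d^\times\!\det$ on $\R_{>0}$ and of the probability measure on $\SO(3)$. Let $\omega\in\bigwedge^5\mathfrak p^*$ define the quotient measure on $G(\R)/K_3$. We use the volume form $\omega$ on $Y_\Q$ and $Y_U$, and the product of two copies of $\omega$ on $Y_E$. For a function on one of these varieties,
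\begin{equation}\label{e:unfold}
\int_{[G]}=\vol(K_\Q)\int_{Y_\Q},\qquad
\int_{[U]}=R_U\vol(K_U)\int_{Y_U},\qquad
\int_{[G_E]}=R_E\vol(K_E)\int_{Y_E}.
\end{equation}
Here, for $\bullet=U,E$, the regulator $R_\bullet$ is the volume of $\R_{>0}/\Gamma_\bullet$ for $d^\times\!\det$, and $\Gamma_\bullet$ is the group of totally positive units of $E$ that lie in $K_\bullet$ as scalar matrices. Such units have norm $1$, so $\Gamma_U$ is the subgroup of $\Gamma_E$ cut out by open conditions at the primes $q\mid D$. At these primes, the norm-one group of $E_q$ has a pro-$q$ subgroup of index at most $2$. The index $[\Gamma_E:\Gamma_U]$ is thus prime to $p$, and
\begin{equation}\label{e:reg}
R_U\sim R_E .
\end{equation}

For $q\mid D$ we have $\e(a_q)\in w\,a_qK_{E,q}$, and $w\in U(\Q_q)$. The pull-back of $\e x$ to $U(\A)$ is therefore a right translate of the pull-back of $x$ by an element of $U(\A_f)$. By \eqref{e:unfold},
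\begin{equation}\label{e:inv}
\Pd\circ\e=\Pd .
\end{equation}

\subsection{Proof of Theorem~\ref{thmB}}\label{ss:identity}
Let $\Sigma$ be the set of split places in $S$. Pairing $\X_2$ with $\X_3$ by means of the exterior product, $\beta_\infty$ and $b$ gives a multiple $c_\infty\omega$ of $\omega$. For a prime $q\in\Sigma$ put $c_q=\beta_q(W_q,W_q)/\vol(K_{\Q,q})$, and let $c=\prod_{v\in\Sigma}c_v$. We claim that
\begin{align}
[\delta_2,\delta_3]&\sim c\cdot\Res_{s=1}L^\Sigma(s,\pi\times\pi),\label{e:1}\\
R_U\cdot\Pd(\delta)&\sim c\cdot L^\Sigma(1,\pi\times\pi\otimes\chi),\label{e:2}\\
R_E\cdot[\delta,\e\delta]&\sim c^2\cdot\Res_{s=1}L^\Sigma(s,\Pi\times\Pi).\label{e:3}
\end{align}
By \eqref{e:unfold} and Theorems~\ref{t:JS} and~\ref{t:FLO}, each left-hand side is, up to a unit, the corresponding value or residue of $L^S$ times one factor for each $v\in S$. At a finite place this factor is the value of $\beta_q$ or $\alpha_q$, divided by the volume of the level. At a non-split prime it is the missing Euler factor up to a unit, by Theorem~\ref{t:JS} and Proposition~\ref{p:local}. It remains to consider $v\in\Sigma$.

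In \eqref{e:1} the factor is $c_v$ by definition.

In \eqref{e:2}, we have $\alpha_q(\bW_q)=\beta_q(W_q,W_q)$ and $\vol(K_{U,q})=\vol(K_{\Q,q})$, so the factor at $q$ is $c_q$. At infinity, restriction to $U(\R)=\{(g,\iota g)\}$ applies $\iota$ to the second differential form. The form $\alpha_\infty$ applies $\iota$ to the second Whittaker function, and $b(x,y^\iota)$ applies it to the second coefficient. The factor is thus obtained by pairing $\X_2$ with $\X_3^\iota=\pm\X_3$, and equals $\pm c_\infty$.

In \eqref{e:3} we use \eqref{e:eps}. At infinity, $\X_2\otimes\X_3$ is paired with $\X_3\otimes\X_2$, which gives $\pm c_\infty^2$ since $\beta_\infty$ and $b$ are symmetric. At $q$, the form $\beta_q(W^\iota,W'^\iota)$ is invariant, hence a multiple of $\beta_q(W,W')$. The multiple is $\pm1$ because $\iota$ is an involution. As $\vol(K_{E,q})=\vol(K_{\Q,q})^2$, the factor is $\pm c_q^2$. This proves the claim.

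Now $L^\Sigma(s,\Pi\times\Pi)=L^\Sigma(s,\pi\times\pi)\,L^\Sigma(s,\pi\times\pi\otimes\chi)$. Together with \eqref{e:reg}, this gives $[\delta,\e\delta]\sim\Pd(\delta)\,[\delta_2,\delta_3]$. Finally $[\delta^+,\delta^-]=-2[\delta,\e\delta]$, and $\Pd(\delta^+)=2\Pd(\delta)$ by \eqref{e:inv}. \qed

\section{The divisibility of automorphic periods}\label{s:div}

\subsection{Base change and Hecke algebras}
We need two facts about the base change part $H^5_\TT$.

\begin{lemma}\label{l:support}
The linear form $\Pd$ belongs to $H^5_\TT$.
\end{lemma}

\begin{proof}
Suppose that $\Pd$ is non-zero on the $\Pi'$-part of $M$. By \eqref{e:unfold} and Theorem~\ref{t:FLO}, $\Pi'=\BC(\pi')$ for a cuspidal $\pi'$. At a split place, the components of $\Pi'$ are those of $\pi'$. So $\pi'$ is cohomological of weight $\mu$, and has a $K_{\Q,q}$-fixed vector at each split prime. Both $\bar\rho_{\pi'}$ and $\bar\rho_\pi$ extend the absolutely irreducible representation $\bar\rho_\Pi$. After replacing $\pi'$ by $\pi'\otimes\chi$ if necessary, we may therefore assume that $\bar\rho_{\pi'}\simeq\bar\rho_\pi$.

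Let $q$ be non-split. As $\Pi'_q$ is unramified, the parameter of $\pi'_q$ has no monodromy, and inertia acts through the inertia group of $E_q/\Q_q$. If $q$ is inert, $\pi'_q$ is thus unramified. If $q\mid D$, inertia acts with eigenvalues $\pm1$. For $q\neq p$, the Weil--Deligne representation of $\rho_{\pi'}$ at $q$ and the parameter of $\pi'_q$ have the same semisimplification, up to an unramified twist \cite[Theorem 1]{Va24}. Since $\bar\rho_\pi$ is unramified at $q$ and $p$ is odd, these eigenvalues all equal $1$. Hence $\pi'_q$ is unramified, and $\pi'\in\mathcal A$.
\end{proof}

The next proof shortens an argument that is attributed to Tilouine in \cite[Lemma 4.2]{Ri26}.

\begin{lemma}\label{l:nu}
The number $\eta_\pi(H^5_\TT)[+]$ divides $\eta_\pi$.
\end{lemma}

\begin{proof}
Let $\rho=(\rho_{\pi'})_{\pi'\in\mathcal A}$. An inertia group at a prime dividing $D$ lies in the kernel of $\rho$ and is not contained in $\Gal(\overline\Q/E)$. So $\Gal(\overline\Q/E)$ and $\Gal(\overline\Q/\Q)$ have the same image under $\rho$. Consider the $\OO$-subalgebra of $\prod_{\pi'\in\mathcal A}\OO$ generated by the coefficients of the characteristic polynomials of the elements of this image. By Chebotarev's theorem over $\Q$, it is $\TT_\Q$. By Chebotarev's theorem over $E$, it is the image of the Hecke algebra of $G_E$ acting on the $\BC(\pi')$. Since $\eta_\pi e_\pi\in\TT_\Q$, some Hecke operator of $G_E$ acts on $H^5_\TT$ as $\eta_\pi e_\Pi$. Hence $\eta_\pi\frac{1+\e}2e_\Pi$ preserves $H^5_\TT$.
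\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{ss:final}
Write $\eta^+=\eta_\pi(H^5_\TT)[+]$. By Lemma~\ref{l:support} and \eqref{e:inv}, $\Pd$ is an $\e$-invariant element of $H^5_\TT$. The definition of $\eta^+$ then gives
\[
\eta^+\cdot\Pd(e_\Pi x)\in\OO\qquad\text{for all }x\in M.
\]
The pairing on $M$ is perfect and $\xi^-$ is primitive, so we can choose $x\in M$ with $[x,\xi^-]=1$. Write $e_\Pi x=\lambda^+\delta^++\lambda^-\delta^-$. We have $[\delta^-,\delta^-]=0$, and $\Pd(\delta^-)=0$ by \eqref{e:inv}. Theorem~\ref{thmB} gives
\[
\Om_5(\Pi,\e,-)=[x,\delta^-]=\lambda^+[\delta^+,\delta^-]\sim\lambda^+\Pd(\delta^+)\,[\delta_2,\delta_3]=\Pd(e_\Pi x)\,[\delta_2,\delta_3].
\]
Hence $[\delta_2,\delta_3]$ divides $\eta^+\cdot\Om_5(\Pi,\e,-)$.

On the other hand $\xi_3$ lies in $H^3\cap e_\pi H^3$, so $\xi_3=\eta_\pi(H^3)\,e_\pi y$ for some $y\in H^3$. As $e_\pi$ is self-adjoint,
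\[
[\delta_2,\delta_3]=\eta_\pi(H^3)\,\Om_2(\pi)\,\Om_3(\pi)\,[\xi_2,y],\qquad\text{with }[\xi_2,y]\in\OO .
\]
This proves the first divisibility. Under $(H=\TT_\Q)$ the module $H^3$ is free of rank one, so $\eta_\pi(H^3)\sim\eta_\pi$ and the second divisibility follows. Finally $\nu_\pi\in\OO$ by Lemma~\ref{l:nu}. \qed

\end{document}
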